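\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title[Uniform degree bounds for amoebas]{Optimal uniform degree bounds for approximating amoebas by sums of squares}
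\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theobald and de Wolff showed that a point outside the amoeba of a polynomial of degree $d$ in $n$ variables has a sum of squares certificate of degree $2r^nd$, provided that the $r$-th cyclic resultant is lopsided there. At distance $\eps$ from the amoeba, the resulting bound is exponential in $n$.

We prove that degree $2d+16n\lceil 1/\eps\rceil$ suffices, and we extend this bound to arbitrary ideals. For $d\ge3$ and $1/d\le\eps\le1$ the bounds are optimal up to an absolute constant, simultaneously in all parameters. For large $n$ they also determine the uniform rate at which the semidefinite approximations converge to the amoeba. In the plane we remove the dependence on $\eps$: every point outside the amoeba has a certificate of degree $2d$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

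Let $I\subset\C[Z_1,\ldots,Z_n]$ be an ideal with variety $\V(I)$. Following Gel$'$fand, Kapranov and Zelevinsky \cite{gkz}, its \emph{amoeba} is
\[
 \cA_I \ = \ \Log\big(\V(I)\cap(\C^*)^n\big)\,,\qquad \Log z \ = \ (\log|z_1|,\ldots,\log|z_n|)\,.
\]
For $I=\langle f\rangle$ we write $\cA_f$. A basic computational task is to certify that a given point $w\in\R^n$ lies outside $\cA_I$. We study how large such a certificate has to be in terms of the distance from $w$ to the amoeba, which is always measured in the maximum norm.

The first general answer is due to Purbhoo \cite{purbhoo}. A polynomial is \emph{lopsided} at $w$ if on $\Log^{-1}(w)$ the modulus of one of its terms exceeds the sum of the moduli of the others. For $f$ of degree $d$, the cyclic resultant $\tilde f_r$ is the product of the $r^n$ polynomials obtained from $f$ by multiplying the variables by $r$-th roots of unity. By \cite[Theorem~1]{purbhoo}, it is lopsided at all points of distance at least $\eps$ from $\cA_f$ once
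\[
 r\eps \ \ge \ (n-1)\log r+\log\big((n+3)2^{n+1}d\big)\,.
\]
A fast method for computing these resultants is given in \cite{fmmw}.

Theobald and de Wolff \cite{tdw} introduced certificates which are polynomial identities coming from the real Nullstellensatz, and which can be found by semidefinite programming. Their main result \cite[Corollary~4.5]{tdw} provides a certificate of degree $2r^nd$ whenever $\tilde f_r$ is lopsided at $w$. With Purbhoo's estimate for $r$, this guarantee is at least of the order $d(n/\eps)^n$.

General results on sums of squares do not lead to a polynomial bound either. The effective real Nullstellensatz of Lombardi, Perrucci and Roy \cite{lpr} does not depend on $\eps$, but its bound is a tower of five exponentials. Convergence rates for the moment-SOS hierarchy (see \cite{bachrudi} for the torus and \cite{optimal} for the recently announced optimal rates) can be applied to $|f|^2$. They depend on the ratio of $\min|f|$ to $\max|f|$ on $\Log^{-1}(w)$, which can be as small as $(\eps/2)^d$.

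In this paper we replace the exponential bound by an additive one. The main result is contained in Section~\ref{se:upper}. If $I$ is generated by $s$ polynomials of degree at most $d$, then every point of distance at least $\eps$ from $\cA_I$ has a certificate of degree at most
\begin{equation}\label{eq:main}
 2\min\{s,n+1\}\,d \ + \ 16\,n\,\lceil 1/\eps\rceil
\end{equation}
(Theorem~\ref{th:upper}). No assumption is made on the coefficients or on the singularities. The proof rests on the Ohsawa--Takegoshi extension theorem. An additive bound cannot be obtained from lopsided multiples of $f$, since these may need degree proportional to $d/\eps$ (Example~\ref{ex:lopsided}).

In Section~\ref{se:lower} we show that \eqref{eq:main} is optimal up to an absolute constant for $d\ge3$ and $1/d\le\eps\le1$ (Theorem~\ref{th:lower}). In terms of approximations, for $t\ge16n$ the relaxation of degree $2\deg f+t$ lies within distance $32n/t$ of $\cA_f$ for every polynomial $f$, and the order $n/t$ is best possible for all sufficiently large $n$ (Corollary~\ref{co:rate}).

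In Section~\ref{se:plane} we treat amoebas of plane curves by an algebraic argument. Here the relaxation of degree $2d$ is already exact (Theorem~\ref{th:plane}), so for $n=2$ the factor $r^n$ in the bound of \cite{tdw} can be omitted altogether. For $n\ge3$ and $\eps$ much smaller than $1/d$ we do not determine the optimal degree. This question is discussed in Section~\ref{se:outlook}.

\section{Preliminaries}

Throughout, $f_1,\ldots,f_s\in\C[Z_1,\ldots,Z_n]$ have degree at most $d$, where $d\ge1$, and $I=\langle f_1,\ldots,f_s\rangle$. We write $|\cdot|_1$, $|\cdot|$ and $|\cdot|_\infty$ for the sum norm, the Euclidean norm and the maximum norm.

\subsection{Certificates and positive functionals}

Write $Z=X+iY$ and $f_j=f_j^{\re}+if_j^{\im}$ with $f_j^{\re},f_j^{\im}\in\R[X,Y]$. As in the standard approach of \cite{tdw}, a \emph{certificate} for $w\in\R^n$ is an identity
\begin{equation}\label{eq:cert}
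 \sum_{j=1}^s\big(p_jf_j^{\re}+p_j'f_j^{\im}\big)+\sum_{i=1}^n q_i\big(X_i^2+Y_i^2-e^{2w_i}\big)+H+1 \ = \ 0
\end{equation}
in $\R[X,Y]$, where $H$ is a sum of squares. It has \emph{degree at most} $D$ if $H$ and all the products in \eqref{eq:cert} have degree at most $D$. A certificate exists if and only if $w\notin\cA_I$ \cite[Corollary~3.2]{tdw}. The certificates of \cite[Corollary~4.5]{tdw} are stated with relations for the moduli of monomials, and they can be rewritten in the form \eqref{eq:cert} without raising the degree.

Rescaling the variables preserves degrees, so we may assume $w=0$. Let $T^n=\Log^{-1}(0)$, and let $R_k$ be the complex span of the Laurent monomials $z^\alpha$ with $|\alpha|_1\le k$. As functions on $T^n$, the elements of $R_k$ are exactly the restrictions of the complex polynomials of degree at most $k$ in $X,Y$. We need the following standard duality.

\begin{lemma}\label{le:dual}
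Let $k\ge d$. If $0$ has no certificate of degree at most $2k$, then there is a linear functional $L:R_{2k}\to\C$, real on real-valued functions, such that
\[
 L(1)=1\,,\qquad L(|h|^2)\ge0\ \ (h\in R_k)\,,\qquad L(gf_j)=0\ \ (g\in R_{2k-d})\,.
\]
\end{lemma}

\begin{proof}
In the space of real-valued elements of $R_{2k}$, let $K$ be the convex cone of all functions $\sum_l|h_l|^2+\operatorname{Re}\sum_jg_jf_j$ with $h_l\in R_k$ and $g_j\in R_{2k-d}$.

Suppose that $-1\in K$. Then some polynomial $\sum_j(p_jf_j^{\re}+p_j'f_j^{\im})+H+1$, with summands of degree at most $2k$, vanishes on $T^n$. Repeatedly replacing $Y_i^2$ by $1-X_i^2$ does not raise the degree. It leaves a remainder which has degree at most one in each $Y_i$ and vanishes on $T^n$, and which is therefore zero. This yields a certificate of degree at most $2k$. Hence $-1\notin K$, and some nonzero functional $L$ is nonnegative on $K$.

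Every $\gamma\in\Z^n$ with $|\gamma|_1\le2k$ is a difference $\alpha-\beta$ with $|\alpha|_1,|\beta|_1\le k$, and $2+2\operatorname{Re}(cz^\gamma)=|cz^\alpha+z^\beta|^2$ for $|c|=1$. Thus $1$ is an interior point of $K$, and $L(1)>0$. Now normalize $L$ and extend it $\C$-linearly.
\end{proof}

For such a functional, $\|u\|_L=L(|u|^2)^{1/2}$ is a seminorm on $R_k$ with
\begin{equation}\label{eq:seminorm}
\begin{aligned}
 \|1\|_L&=1\,,\\
 \|z^\gamma u\|_L&=\|u\|_L &&\text{if } u,\,z^\gamma u\in R_k\,,\\
 \|f_ju\|_L&=0 &&\text{if } u\in R_{k-d}\,.
\end{aligned}
\end{equation}

\begin{rem}
The special certificates of \cite[Corollary~4.5]{tdw} also determine the order, in the sense of \cite{fpt}, of the complement component of $\cA_f$ containing $w$. So does every certificate. Indeed, for $s=1$ the identity \eqref{eq:cert} gives $\operatorname{Re}\big((p_1-ip_1')f\big)\le-1$ on $\Log^{-1}(w)$. Hence the order, which is the vector of winding numbers of $f$ along the coordinate circles, equals the vector of winding numbers of $p_1+ip_1'$.
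\end{rem}

\subsection{Extension and division of holomorphic functions}

Let $\lambda$ denote Lebesgue measure. We use the extension theorem of Ohsawa and Takegoshi \cite{ot} in a form due to Ohsawa \cite{ohsawa}. The constant is that of Guan and Zhou; take $\Psi=\log|t|^2$ and $c(\tau)=(1+e^{-\tau})^{-1-\delta}$ in \cite[Theorem~2.2]{gz}.

\begin{prop}\label{pr:ot}
Let $B\subset\C^m\times\C$ be a pseudoconvex open set with last coordinate $t$, let $\varphi$ be plurisubharmonic on $B$, and let $\delta>0$. Every holomorphic function $u$ on $B_0=B\cap\{t=0\}$ with $\int_{B_0}|u|^2e^{-\varphi}d\lambda<\infty$ has a holomorphic extension $U$ to $B$ with
\[
 \int_B\frac{|U|^2e^{-\varphi}}{(1+|t|^2)^{1+\delta}}\,d\lambda \ \le \ \frac{\pi}{\delta}\int_{B_0}|u|^2e^{-\varphi}\,d\lambda\,.
\]
\end{prop}

Since $\log(1+|t|^2)$ is plurisubharmonic, the statement can be iterated. For an extension from $\{t_1=\cdots=t_l=0\}$ it holds with the denominator $\prod_j(1+|t_j|^2)^{1+\delta}$ and the constant $(\pi/\delta)^l$.

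The second tool is Skoda's division theorem \cite[Th\'eor\`eme~1]{skoda}. Its use for degree bounds in the Nullstellensatz goes back to Brownawell \cite{brownawell}.

\begin{prop}\label{pr:skoda}
Let $B\subset\C^m$ be a pseudoconvex domain, let $\varphi$ be plurisubharmonic on $B$, and let $t=(t_1,\ldots,t_s)\not\equiv0$ be holomorphic on $B$, where $s\le m$. Put $\kappa=(s-1)(1+\delta)$ with $\delta>0$. If $U$ is holomorphic and $\int_B|U|^2|t|^{-2\kappa-2}e^{-\varphi}d\lambda<\infty$, then $U=\sum_jt_jh_j$ with holomorphic functions $h_j$ satisfying $\int_B|h_j|^2|t|^{-2\kappa}e^{-\varphi}d\lambda<\infty$.
\end{prop}

On $(\C^*)^n$ we write $x=\Log z$ and use the invariant measure $d\mu=|z_1\cdots z_n|^{-2}d\lambda$. The functions $|x|_\infty$ and $\log|z_1\cdots z_n|^2$ are plurisubharmonic. In particular, both propositions can be applied with $d\mu$ in place of Lebesgue measure in the $z$-variables. For $u=\sum_\alpha u_\alpha z^\alpha$ holomorphic on $(\C^*)^n$ and $c>0$, Parseval's identity gives
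\begin{equation}\label{eq:parseval}
 \int|u|^2e^{-2c|x|_\infty}d\mu \ = \ \sum_\alpha m_\alpha(c)\,|u_\alpha|^2\,,
\end{equation}
where $m_\alpha(c)=(2\pi)^n\int_{\R^n}e^{2\langle\alpha,x\rangle-2c|x|_\infty}dx$. This number is finite if and only if $|\alpha|_1<c$. Averaging the integrand over $\pm x$ shows that
\begin{equation}\label{eq:mass}
 m_\alpha(c) \ \ge \ m_0(c) \ = \ (2\pi)^n\,n!\,/\,c^n\,.
\end{equation}

\section{An additive degree bound}\label{se:upper}

In this section we prove the bound \eqref{eq:main}.

\begin{thm}\label{th:upper}
Let $N$ be a positive integer. Every point $w$ with $\dist(w,\cA_I)\ge1/N$ has a certificate of degree at most
\[
 2\min\{s,n+1\}\,d+16\,nN\,.
\]
In particular, for a hypersurface amoeba degree $2d+16nN$ suffices.
\end{thm}

If there is no certificate, we have a seminorm as in \eqref{eq:seminorm}. We first transfer it to holomorphic functions on a neighborhood of the variety. This costs degree $sd$ and involves constants which depend on the $f_j$, but only their finiteness matters. We then show that the seminorm must vanish, using an estimate which depends only on $n$ and $N$.

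Consider the pseudoconvex open set
\[
 \Omega \ = \ \{z\in(\C^*)^n \, : \, |f_j(z)|<1\,,\ 1\le j\le s\}\,.
\]
For $b>0$ let $\cH_b$ be the space of holomorphic functions $u$ on $\Omega$ with
\[
 \|u\|_b^2 \ = \ \int_\Omega|u|^2e^{-2b|x|_\infty}\,d\mu \ < \ \infty\,.
\]
These spaces contain the constants, and $z^\gamma\cH_b\subset\cH_{b+|\gamma|_1}$.

\subsection*{Passing to a neighborhood of the variety}

\begin{lemma}\label{le:transfer}
Let $a$ be a positive integer, let $k=sd+a$, and let $\|\cdot\|_L$ be a seminorm on $R_k$ satisfying \eqref{eq:seminorm}. Then $\Omega\neq\emptyset$, and there is a continuous seminorm $\sigma$ on $\cH_a$ with $\sigma(1)=1$ and
\[
 \sigma(z^\gamma u)=\sigma(u)\qquad\text{whenever } u\in\cH_b \text{ and } b+|\gamma|_1\le a\,.
\]
\end{lemma}

\begin{proof}
Let $\D$ be the open unit disk, and put $B=(\C^*)^n\times\D^s$ with coordinates $(z,\eta)$. Set $t_j=\eta_j-f_j(z)$ and $\delta=1/(2sd)$. We identify $\Omega$ with the graph $\{t=0\}\subset B$. Let $\cE_b$ be the normed space of holomorphic functions $U$ on $B$ with
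\[
 \int_B|U|^2(1+|t|^2)^{-s(1+\delta)}e^{-2b|x|_\infty}\,d\mu(z)\,d\lambda(\eta) \ < \ \infty\,.
\]
By Proposition~\ref{pr:ot}, applied $s$ times in the coordinates $(z,t)$, every $u\in\cH_b$ has an extension $U\in\cE_b$ of norm at most $(\pi/\delta)^{s/2}\|u\|_b$.

On $B$ we have $1+|t|^2\le Ce^{2d|x|_\infty}$ for some constant $C$. For $U\in\cE_a$, the mean value inequality in $\eta$ therefore bounds
\[
 \int|U(z,0)|^2e^{-2(k+1/2)|x|_\infty}\,d\mu
\]
by a constant times the squared norm of $U$. By \eqref{eq:parseval}, $U\mapsto U(\cdot,0)$ is thus a bounded linear map $\cE_a\to R_k$. We claim that
\begin{equation}\label{eq:welldefined}
 U\in\cE_a\,,\ \ U|_\Omega=0 \quad\Longrightarrow\quad U(\cdot,0)\in f_1R_{k-d}+\cdots+f_sR_{k-d}\,.
\end{equation}

To see this, let $B'=(\C^*)^n\times(\frac12\D)^s$ and $\kappa=(s-1)(1+\delta)<s$. We check that
\begin{equation}\label{eq:skodahyp}
 \int_{B'}|U|^2\,|t|^{-2\kappa-2}(1+|t|^2)^{-\delta}e^{-2a|x|_\infty}\,d\mu\,d\lambda \ < \ \infty\,.
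\end{equation}
Where $|t|\ge1/8$, the weight is at most a constant times the weight of $\cE_a$, because $\kappa+1+\delta=s(1+\delta)$. At a point $(z,\eta)\in B'$ with $|t|<1/8$ we have $|f_j(z)|<5/8$. So the ball of radius $3/8$ around $f(z)=(f_1(z),\ldots,f_s(z))$ lies in $\D^s$. Since $U(z,\cdot)$ vanishes at its center, the Cauchy estimates give
\[
 |U(z,\eta)|^2 \ \le \ C_s\,|t|^2\int_{|t'|<3/8}|U(z,f(z)+t')|^2\,d\lambda(t')\,.
\]
As $|t|^{-2\kappa}$ is integrable near the origin of $\C^s$, integration over $\eta$ and then over $z$ proves \eqref{eq:skodahyp}.

By Proposition~\ref{pr:skoda}, we have $U=\sum_jt_jh_j$ on $B'$ with
\[
 \int_{B'}|h_j|^2(1+|t|^2)^{-\kappa-\delta}e^{-2a|x|_\infty}\,d\mu\,d\lambda \ < \ \infty\,.
\]
Here $(\kappa+\delta)d+a=k-d+1/2$. As above, the mean value inequality and \eqref{eq:parseval} give $h_j(\cdot,0)\in R_{k-d}$. Since $U(z,0)=-\sum_jf_j(z)h_j(z,0)$, the claim follows.

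Applying \eqref{eq:welldefined} to $U=1$ shows that $\Omega$ is not empty. For $u\in\cH_a$ put $\sigma(u)=\|U(\cdot,0)\|_L$, where $U\in\cE_a$ is any extension of $u$. By \eqref{eq:welldefined} this is a well-defined seminorm, by the bounds above it is continuous, and $\sigma(1)=1$. Finally, let $u\in\cH_b$ and $b+|\gamma|_1\le a$, and choose an extension $U\in\cE_b$. Then $z^\gamma U\in\cE_a$ extends $z^\gamma u$, so that $\sigma(z^\gamma u)=\|z^\gamma U(\cdot,0)\|_L=\sigma(u)$.
\end{proof}

\subsection*{A contracting decomposition}

In the next lemma we extend a function from a graph to a product and expand it in the second factor. Related devices appear in the subadditivity theorem of Demailly, Ein and Lazarsfeld \cite{del} and in Ohsawa's derivation of division from extension \cite{ohsawadiv}.

\begin{lemma}\label{le:contraction}
Suppose that $|x|_\infty\ge0.99/N$ on $\Omega$. Then every $u\in\cH_{nN}$ can be written as
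\[
 u \ = \sum_{|\alpha|_1<7n}z^{N\alpha}u_\alpha\qquad\text{with}\qquad\sum_\alpha\|u_\alpha\|_{nN} \ \le \ 2^{-n/2}\,\|u\|_{nN}\,.
\]
\end{lemma}

\begin{proof}
On $\Omega\times(\C^*)^n$, with coordinates $(z,\zeta)$, put $y=\Log\zeta$, $\theta_i=\zeta_iz_i^{-N}$ and $t_i=\theta_i-1$. In the coordinates $(z,t)$ this is the pseudoconvex set $\Omega\times(\C\setminus\{-1\})^n$. Apply Proposition~\ref{pr:ot} $n$ times, with $\delta=1$ and the plurisubharmonic weight $12n|y|_\infty$. We obtain a holomorphic function $U(z,\zeta)$ with $U(z,z_1^N,\ldots,z_n^N)=u(z)$ and
\begin{equation}\label{eq:extension}
\begin{aligned}
 \int\frac{|U|^2e^{-12n|y|_\infty}}{\prod_i(1+|t_i|^2)^2}\,d\lambda(t)\,d\mu(z)
 \ &\le \ \pi^n\int_\Omega|u|^2e^{-12nN|x|_\infty}d\mu\\
 &\le \ \big(\pi e^{-9.9}\big)^n\,\|u\|_{nN}^2\,.
\end{aligned}
\end{equation}
For fixed $z$ we have $d\lambda(t)=\prod_i|\theta_i|^2\,d\mu(\zeta)$. Moreover, $1+|t_i|^2\le5\max\{1,|\theta_i|^2\}$, and hence
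\[
 \frac{|\theta_i|^2}{(1+|t_i|^2)^2} \ \ge \ \frac1{25}\,e^{-2|y_i-Nx_i|} \ \ge \ \frac1{25}\,e^{-2|y|_\infty}e^{-2N|x|_\infty}\,.
\]
Expand $U=\sum_\alpha u_\alpha(z)\zeta^\alpha$ into a Laurent series in $\zeta$. Then \eqref{eq:extension} and \eqref{eq:parseval} yield
\[
 \sum_\alpha m_\alpha(7n)\,\|u_\alpha\|_{nN}^2 \ \le \ \big(25\pi e^{-9.9}\big)^n\,\|u\|_{nN}^2\,.
\]
Thus $u_\alpha=0$ unless $|\alpha|_1<7n$, and $u=\sum_\alpha z^{N\alpha}u_\alpha$.

By \eqref{eq:mass} and $n!\ge(n/e)^n$ we have $m_\alpha(7n)\ge(2\pi/(7e))^n$. The unit cubes centered at the lattice points with $|\alpha|_1<7n$ lie in the cross-polytope of radius $7.5n$. So there are at most $(15n)^n/n!\le(15e)^n$ such points. The Cauchy--Schwarz inequality now gives
\[
 \Big(\sum_\alpha\|u_\alpha\|_{nN}\Big)^2 \ \le \ \Big(15e\cdot\frac{7e}{2\pi}\cdot25\pi e^{-9.9}\Big)^n\|u\|_{nN}^2\,.
\]
The number in parentheses is $1312.5\,e^{-7.9}<1/2$.
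\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $w=0$ and $k=\min\{s,n+1\}d+8nN$, and suppose that there is no certificate of degree at most $2k$. Then Lemma~\ref{le:dual} gives a seminorm on $R_k$ satisfying \eqref{eq:seminorm}.

These conditions persist if the $f_j$ are replaced by linear combinations of them. A generic linear combination vanishes identically on none of finitely many given irreducible varieties which are not contained in $\V(I)$. By induction on the dimension, $n+1$ generic combinations therefore have the zero set $\V(I)$, and we may assume $s\le n+1$. The $f_j$ have no common zero on the compact set $\{|x|_\infty\le0.99/N\}$. After multiplying them by a large constant, $\Omega$ is disjoint from this set.

Let $\sigma$ be the seminorm of Lemma~\ref{le:transfer} for $a=8nN$. Since $\|\cdot\|_a\le\|\cdot\|_{nN}$, there is a least constant $\Lambda<\infty$ with $\sigma(u)\le\Lambda\|u\|_{nN}$ on $\cH_{nN}$. Since $\sigma(1)=1$, it is positive. But by Lemma~\ref{le:contraction}, every $u\in\cH_{nN}$ satisfies
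\[
 \sigma(u) \ \le \ \sum_\alpha\sigma(z^{N\alpha}u_\alpha) \ = \ \sum_\alpha\sigma(u_\alpha) \ \le \ 2^{-n/2}\Lambda\,\|u\|_{nN}\,,
\]
where we used $nN+N|\alpha|_1\le a$. This contradicts the minimality of $\Lambda$.
\end{proof}

\begin{rem}
For a hypersurface, the seminorm also vanishes on $f^*R_{k-d}$, where $f^*\in R_d$ agrees with $\bar f$ on $T^n$. The proof applies without change to the Laurent polynomials $f,f^*$. Thus degree $4d+16nN$ suffices as soon as $w$ has distance at least $1/N$ from $\cA_f\cap(2w-\cA_f)$.

For example, let $w$ lie at depth $\eps$ in a Euclidean ball of radius $\rho$ which is disjoint from $\cA_f$. If $|v|^2<\rho\eps$, then one of the points $w\pm v$ lies in the ball. Hence $w$ has a certificate of degree at most $4d+16n\lceil\sqrt{n/(\rho\eps)}\,\rceil$.
\end{rem}

\section{Lower bounds}\label{se:lower}

Let $D(n,s,d,\eps)$ be the least integer $D$ with the following property: for any system of at most $s$ polynomials of degree at most $d$ in $n$ variables, each point of distance at least $\eps$ from the amoeba has a certificate of degree at most $D$. We begin with the term $2d$.

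\begin{ex}\label{ex:homogeneous}
If $f$ is homogeneous of degree $d$, then no point has a certificate of degree less than $2d$. Indeed, we may assume $w=0$. Both $f^{\re}$ and $f^{\im}$ have degree $d$, so such a certificate would give $\operatorname{Re}(gf)\le-1$ on $T^n$ for some $g\in R_{d-1}$. But $gf$ has no constant term, and hence its mean on $T^n$ is zero. Together with Theorem~\ref{th:upper} we obtain
\[
 2d \ \le \ D(n,1,d,\eps) \ \le \ 2d+16n\lceil1/\eps\rceil\,.
\]
\end{ex}

\subsection*{Amoebas from parity constraints}

For the dependence on $n$ we use the lower bound of Grigoriev \cite{grigoriev} and Schoenebeck \cite{schoenebeck} for random systems of parity constraints. It holds with any positive number in place of $1/3000$.

\begin{prop}\label{pr:xor}
There are constants $c_0\in(0,1]$, $C_0$ and $n_0$ such that for every $n\ge n_0$ there exist $m\le C_0n$ squarefree cubic monomials $\xi^{\alpha(j)}$ and signs $b_j\in\{\pm1\}$ with the following properties.
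\begin{enumerate}
\item Each $\xi\in\{\pm1\}^n$ satisfies at most $(\frac12+\frac1{3000})m$ of the equations $\xi^{\alpha(j)}=b_j$.
\item There is a linear functional $E$ on $\R[\xi]/\langle\xi_1^2-1,\ldots,\xi_n^2-1\rangle$ with $E(1)=1$, such that $E(h^2)\ge0$ and $E\big((\xi^{\alpha(j)}-b_j)h\big)=0$ for all $j$ and all $h$ of degree at most $c_0n$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{le:hard}
Let $n\ge n_0$ and $N\ge1$. With the data of Proposition~\ref{pr:xor}, consider
\begin{enumerate}
\item the polynomial $f=1-\frac1m\sum_jb_jZ^{N\alpha(j)}$,
\item the system of the $m+n$ polynomials $Z^{N\alpha(j)}-b_j$ and $Z_i^{2N}-1$.
\end{enumerate}
Then $\dist(0,\cA_f)\ge1/N$, and the amoeba of the system is empty. In neither case does $0$ have a certificate of degree at most $c_0nN$.
\end{lemma}

\begin{proof}
By property (1) of the proposition, the system has no solution. By the same property, the cubic form $q=\frac1m\sum_jb_j\xi^{\alpha(j)}$ is at most $1/1500$ on $\{\pm1\}^n$. Since it is odd and multilinear, $|q|\le1/1500$ on $[-1,1]^n$. For $\xi,\xi'\in[-1,1]^n$, the polynomial $\tau\mapsto q(\xi+\tau\xi')$ is therefore bounded by $8/1500$ on $[-1,1]$. The moduli at $\tau=i$ of the Lagrange basis polynomials for the nodes $\pm1,\pm\frac12$ add up to less than $9$. Hence $|q|\le72/1500$ on the closed unit polydisk, and $|q|\le72e^3/1500<1$ on the polydisk of radius $e$. As $f=1-q(Z_1^N,\ldots,Z_n^N)$, this shows $\dist(0,\cA_f)\ge1/N$.

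Define a functional $L$ on Laurent polynomials by $L(z^\gamma)=E(\xi^{\gamma/N})$ for $\gamma\in N\Z^n$, where $\xi_i^{-1}=\xi_i$, and by $L(z^\gamma)=0$ otherwise. It is real on real-valued functions. Let $D\le c_0nN$. By property (2), $L$ vanishes on the product of any element of $R_D$ with any of the given polynomials.

Let $h\in R_k$ with $2k\le D$. Group its terms according to their exponents modulo $N$, and write
\[
 h \ = \ \sum_\beta z^\beta h_\beta(z_1^N,\ldots,z_n^N)\,,
\]
with one exponent $\beta$ of $h$ chosen from each class that occurs. The exponents of $h_\beta$ have sum norm at most $2k/N\le c_0n$. Hence $L(|h|^2)=\sum_\beta E(|h_\beta(\xi)|^2)\ge0$. Restricting a certificate of degree at most $D$ to $T^n$ and applying $L$ would thus give $1\le0$.
\end{proof}

\begin{thm}\label{th:lower}
There is an absolute constant $c>0$ such that for all $n,s\ge1$, $d\ge3$ and $0<\eps\le1$,
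\[
 D(n,s,d,\eps) \ \ge \ c\,\big(\min\{s,n\}\,d+n\min\{d,1/\eps\}\big)\,.
\]
Hence, for $1/d\le\eps\le1$ the number $D(n,s,d,\eps)$ equals $\min\{s,n\}\,d+n/\eps$ up to absolute constant factors.
\end{thm}

\begin{proof}
It suffices to bound $D(n,s,d,\eps)$ from below by a constant multiple of each of the two summands.

If $n\ge n_0$, use the polynomial of Lemma~\ref{le:hard} with
\[
 N \ = \ \lfloor\min\{d/3,1/\eps\}\rfloor \ \ge \ \tfrac16\min\{d,1/\eps\}\,.
\]
This accounts for the second summand. If $n<n_0$, that summand is at most $n_0d$, and Example~\ref{ex:homogeneous} applies.

For the first summand put $n'=\lfloor\min\{s,n\}/(C_0+1)\rfloor$. If $n'\ge n_0$, use the system of Lemma~\ref{le:hard} in $n'$ variables with $N=\lfloor d/3\rfloor$. It has at most $s$ members. The unused variables do not help, since they can be set to $1$ in a certificate. If $n'<n_0$, then $\min\{s,n\}$ is bounded, and Example~\ref{ex:homogeneous} applies again. The last assertion follows from Theorem~\ref{th:upper}.
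\end{proof}

\subsection*{The uniform rate of convergence}

For a nonconstant polynomial $f$ and $t\ge0$, let $\cA_f^{(t)}\supset\cA_f$ be the set of points which have no certificate of degree at most $2\deg f+t$. These are the outer approximations whose pointwise convergence was shown in \cite{tdw}. Their worst error, over polynomials of all degrees in $n$ variables, is
\[
 \eps_n(t) \ = \ \sup\big\{\dist(w,\cA_f) \, : \, f \text{ nonconstant},\ w\in\cA_f^{(t)}\big\}\,.
\]

\begin{cor}\label{co:rate}
For all $n$ and all $t\ge16n$ we have $\eps_n(t)\le32n/t$. If in addition $n\ge\max\{n_0,12/c_0\}$, then $\eps_n(t)\ge c_0n/(4t)$.
\end{cor}

\begin{proof}
For the upper bound apply Theorem~\ref{th:upper} with $N=\lfloor t/(16n)\rfloor$. For the lower bound take the polynomial $f$ of Lemma~\ref{le:hard} with $N=\lceil2t/(c_0n)\rceil\le4t/(c_0n)$. Then $c_0nN\ge6N+t\ge2\deg f+t$, and so $0\in\cA_f^{(t)}$.
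\end{proof}

\subsection*{Lopsided multiples}

The construction in \cite{tdw} starts from a lopsided multiple of $f$. The following example shows that no choice of such a multiple leads to an additive bound.

\begin{ex}\label{ex:lopsided}
Let $0<\eps\le1$, $6^d>14/\eps^2$ and $f=(Z-e^\eps)^d$. We claim that every multiple $P$ of $f$ which is lopsided at $0$ has degree $D>d/(100\eps)$.

Dividing $P(e^{i\tau})$ by its dominating term gives
\[
 Q(\tau) \ = \ 1-\sum_{0<|j|\le D}c_je^{ij\tau}\,,\qquad\sum_j|c_j|<1\,.
\]
The function $Q$ has a zero of order at least $d$ at $-i\eps$. Suppose that $\rho=d/D\ge100\eps$. On the circle of radius $\rho$ around $-i\eps$ we have $|Q|\le2e^{2d}$. By the Schwarz lemma, $|Q|\le2e^{2d}(2\eps/\rho)^d\le2\cdot6^{-d}$ on $[-\eps,\eps]$. But the mean of $Q$ on this interval has modulus at least $1-(\sin\eps)/\eps\ge\eps^2/7$, a contradiction.
\end{ex}

\section{Exact certificates for plane amoebas}\label{se:plane}

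In two variables, the lower bound of Example~\ref{ex:homogeneous} is also an upper bound, however close the point is to the amoeba.

\begin{thm}\label{th:plane}
Let $f\in\C[Z_1,Z_2]$ have degree $d\ge1$. Then every point outside $\cA_f$ has a certificate of degree at most $2d$. In other words, $\cA_f^{(0)}=\cA_f$.
\end{thm}

We derive this from a statement on $\P^1\times\P^1$. The method, which is to pass to a boundary point of the dual cone and to restrict to a finite scheme cut out by its kernel, follows the work of Blekherman, Smith and Velasco on curves \cite{bsv}.

Let $S_{m,l}$ be the space of real forms of bidegree $(m,l)$ in $(a_0,a_1)$ and $(b_0,b_1)$. Put $A=a_0^2+a_1^2$ and $B=b_0^2+b_1^2$. A functional $L$ on $S_{2M,2l}$ is \emph{positive} if the quadratic form $u\mapsto L(u^2)$ on $S_{M,l}$ is positive semidefinite, and $\rank L$ denotes the rank of this form. We extend $L$ to complex forms and say that it \emph{annihilates} a form $G$ if it vanishes on all multiples of $G$ of bidegree $(2M,2l)$. For positive $L$ and a complex form $G$ of bidegree $(m',l')\le(M,l)$,
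\begin{equation}\label{eq:annihilate}
 L\big(G\bar G\,A^{M-m'}B^{l-l'}\big)=0\quad\Longrightarrow\quad L\text{ annihilates }G\,.
\end{equation}
This follows from the Cauchy--Schwarz inequality, because $A^{M-m'}B^{l-l'}$ is a positive combination of the squares of all monomials in $S_{M-m',l-l'}$.

\begin{lemma}\label{le:rank}
Let $P\in S_{m,l}$ and $Q\in S_{m',l}$ be nonzero coprime forms without common real zeros in $\P^1\times\P^1$, and let $M\ge m,m'$. If a positive functional $L$ on $S_{2M,2l}$ annihilates $P$ and $Q$, then
\[
 \rank L \ \le \ g \ := \ \max\{m+m'-M-1,0\}\cdot\max\{l-1,0\}\,.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the finite scheme $\{P=Q=0\}$, with Koszul resolution
\[
 0\to\cO(-m-m',-2l)\to\cO(-m,-l)\oplus\cO(-m',-l)\to\cI_\Gamma\to0\,.
\]
Since $H^1(\cO(2M-m-m',0))=0$, every section of $\cI_\Gamma(2M,2l)$ is a sum of multiples of $P$ and $Q$. So $L$ vanishes on these sections. Since $H^1(\cO(M-m,0))=H^1(\cO(M-m',0))=0$, we have
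\[
 h^1(\cI_\Gamma(M,l)) \ \le \ h^2(\cO(M-m-m',-l)) \ = \ g\,.
\]
Thus the image $W$ of $S_{M,l}$ in $H^0(\cO_\Gamma(M,l))$ has codimension at most $g$.

All residue fields of the finite $\R$-algebra $H^0(\cO_\Gamma)$ are isomorphic to $\C$. By Hensel's lemma it contains an element $J$ with $J^2=-1$. The forms $u\in S_{M,l}$ with $Ju|_\Gamma\in W$ make up a subspace of codimension at most $g$. For such $u$, choose $v\in S_{M,l}$ with $v|_\Gamma=Ju|_\Gamma$. Then $u^2+v^2$ vanishes on $\Gamma$, so that $L(u^2)+L(v^2)=0$ and hence $L(u^2)=0$.
\end{proof}

\begin{prop}\label{pr:biform}
Let $F$ be a complex form of bidegree $(m,l)$ without real zeros in $\P^1\times\P^1$, and let $M\ge\max\{m,2m-1\}$. If a positive functional $L$ on $S_{2M,2l}$ annihilates $F$, then $L=0$.
\end{prop}

\begin{proof}
We use induction on $m+l$, the case of constant $F$ being clear.

Suppose first that $F=GF_1$ with nonconstant factors, where $G$ has bidegree $(m',l')$. The functional $L(G\bar G\,\cdot)$ on $S_{2(M-m'),2(l-l')}$ is positive and annihilates $F_1$. Since $M-m'\ge\max\{m-m',2(m-m')-1\}$, it is zero by induction. By \eqref{eq:annihilate}, $L$ annihilates $G$. Then so does the positive functional $L(B^{l-l'}\,\cdot)$ on $S_{2M,2l'}$, which is again zero by induction. Now \eqref{eq:annihilate}, applied to the constant form $1$, gives $L=0$.

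Next let $F$ be irreducible and not proportional to a real form. Then $F$ and $\bar F$ are coprime, and so are the real and imaginary parts of $F$. As $M\ge2m-1$, Lemma~\ref{le:rank} gives $\rank L=0$. Since squares span $S_{2M,2l}$, this means $L=0$.

It remains to treat a real form $F$ which is irreducible over $\C$. Then $m,l\ge1$, since real linear forms have real zeros. Suppose that $L\ne0$. The functionals annihilating $F$ form a real vector space of dimension at least two, and they are determined by the quadratic forms which they induce on $S_{M,l}/FS_{M-m,0}$. If the form induced by $L$ is positive definite, we move $L$ in this space, along a line which misses the origin, until the form becomes singular. So we may assume that $L(Q^2)=0$ for some $Q\in S_{M,l}$ which is not divisible by $F$. Then $L$ annihilates $Q$, and Lemma~\ref{le:rank} gives
\[
 \rank L \ \le \ (m-1)(l-1)\,.
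\]

Consider the quadratic form $G\mapsto L(G^2A^{M-m})$ on $S_{m,l}$. Its Hermitian extension is $G\mapsto L(u\bar u)$ with $u=(a_0+ia_1)^{M-m}G$. So its rank is also at most $(m-1)(l-1)$, whereas $\dim S_{m,l}=(m+1)(l+1)$. Its kernel therefore contains a form $G$ which is not proportional to $F$. By \eqref{eq:annihilate}, $L$ annihilates $G$. Lemma~\ref{le:rank}, applied to $F$ and $G$, gives $L=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Suppose that $0\notin\cA_f$ has no certificate of degree at most $2d$. Let $L$ be the functional of Lemma~\ref{le:dual} for $k=d$. In particular, $L(|f|^2)=0$.

Substitute $z_1=ab$ and $z_2=a/b$. This identifies $R_k$ with the span of the monomials $a^ub^v$ for which $|u|,|v|\le k$ and $u+v$ is even. Extend $L$ by zero to the monomials with $u+v$ odd. Put $M=2d-1$ and $l=2d$, and let $h(a,b)$ be a polynomial of bidegree at most $(M,l)$. Write $h=h_0+h_1$ according to the parity of $u+v$. Both $a^{-d}b^{-d}h_0$ and $a^{1-d}b^{-d}h_1$ belong to $R_d$, and therefore
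\[
 L(|h|^2) \ = \ L(|h_0|^2)+L(|h_1|^2) \ \ge \ 0\,.
\]

Now identify the two unit circles with $\P^1(\R)$ by
\[
 a=\frac{a_0+ia_1}{a_0-ia_1}\,,\qquad b=\frac{b_0+ib_1}{b_0-ib_1}\,.
\]
Multiplication by $A^MB^l$ identifies the real-valued Laurent polynomials with $|u|\le M$ and $|v|\le l$ with $S_{2M,2l}$. The function $|h|^2$ corresponds to $G\bar G$, where $G=(a_0-ia_1)^M(b_0-ib_1)^lh$ runs through all complex forms of bidegree $(M,l)$. Thus $L$ induces a nonzero positive functional on $S_{2M,2l}$.

The form $F=(a_0-ia_1)^dB^df(ab,a/b)$ has bidegree $(d,2d)$ and no real zeros, and $|f|^2$ corresponds to $F\bar FA^{M-d}$. By \eqref{eq:annihilate} the functional annihilates $F$. This contradicts Proposition~\ref{pr:biform}.
\end{proof}

\section{Outlook}\label{se:outlook}

We have determined the worst-case degree of certificates up to an absolute constant for $1/d\le\eps\le1$, the uniform rate of convergence for large $n$, and the exact worst-case degree for plane curves. Our proofs show existence by duality. The certificates themselves are obtained by solving the semidefinite program of the stated degree. For $n\ge3$, the explicit certificates of \cite{tdw} can still have smaller degree at individual points, for instance where $f$ itself is lopsided.

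The main question left open here concerns very small distances. For $d\ge3$ and $\eps<1/d$ we have shown
\[
 c\,nd \ \le \ D(n,1,d,\eps) \ \le \ 2d+16n\lceil1/\eps\rceil\,,
\]
and by \cite{lpr} the middle term stays bounded as $\eps\to0$. It is natural to ask whether the lower bound of Theorem~\ref{th:lower} is sharp for all $\eps$, that is, whether every point outside an amoeba has a certificate of degree $O(nd)$. We have neither proved nor disproved this. We also do not know the smallest $n$ for which degree $2d$ fails to be exact, and our method does not treat coamoebas.

\begin{thebibliography}{99}

\bibitem{bachrudi} F.~Bach and A.~Rudi, \emph{Exponential convergence of sum-of-squares hierarchies for trigonometric polynomials}, SIAM J. Optim. \textbf{33} (2023).

\bibitem{bsv} G.~Blekherman, G.~G. Smith, and M.~Velasco, \emph{Sharp degree bounds for sum-of-squares certificates on projective curves}, J. Math. Pures Appl. \textbf{129} (2019), 61--86.

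\bibitem{optimal} A.~Taveira Blomenhofer, S.~Gribling, D.~Henrion, M.~Korda, P.~Kumar, V.~Magron, L.~Slot, L.~F. Vargas, and J.~Vera, \emph{Optimal degree bounds for sum-of-squares representations}, arXiv:2610.24638, 2026.

\bibitem{brownawell} W.~D. Brownawell, \emph{Bounds for the degrees in the Nullstellensatz}, Ann. of Math. \textbf{126} (1987), 577--591.

\bibitem{del} J.-P. Demailly, L.~Ein, and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem{fpt} M.~Forsberg, M.~Passare, and A.~Tsikh, \emph{Laurent determinants and arrangements of hyperplane amoebas}, Adv. Math. \textbf{151} (2000), 45--70.

\bibitem{fmmw} J.~Forsg{\aa}rd, L.~F. Matusevich, N.~Mehlhop, and T.~de Wolff, \emph{Lopsided approximation of amoebas}, Math. Comp. \textbf{88} (2019), 485--500.

\bibitem{gkz} I.~M. Gel$'$fand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

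\bibitem{grigoriev} D.~Grigoriev, \emph{Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity}, Theoret. Comput. Sci. \textbf{259} (2001), 613--622.

\bibitem{gz} Q.~Guan and X.~Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. \textbf{181} (2015), 1139--1208.

\bibitem{lpr} H.~Lombardi, D.~Perrucci, and M.-F. Roy, \emph{An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem}, Mem. Amer. Math. Soc. \textbf{263} (2020), no.~1277.

\bibitem{ohsawa} T.~Ohsawa, \emph{On the extension of $L^2$ holomorphic functions II}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 265--275.

\bibitem{ohsawadiv} T.~Ohsawa, \emph{A precise $L^2$ division theorem}, Complex geometry (G\"ottingen, 2000), Springer, Berlin, 2002, pp.~185--191.

\bibitem{ot} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

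\bibitem{purbhoo} K.~Purbhoo, \emph{A Nullstellensatz for amoebas}, Duke Math. J. \textbf{141} (2008), 407--445.

\bibitem{schoenebeck} G.~Schoenebeck, \emph{Linear level Lasserre lower bounds for certain $k$-CSPs}, Proc. 49th IEEE Symposium on Foundations of Computer Science, 2008, pp.~593--602.

\bibitem{skoda} H.~Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 545--579.

\bibitem{tdw} T.~Theobald and T.~de Wolff, \emph{Approximating amoebas and coamoebas by sums of squares}, Math. Comp. \textbf{84} (2015), 455--473; arXiv:1101.4114.

\end{thebibliography}

\end{document}
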